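\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathscr L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
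\newcommand{\ra}{\rangle}
\newcommand{\vm}{v_{\mathrm{mut}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[The canonical equation up to the interference threshold]
{The canonical equation of adaptive dynamics in one step -- up to the interference threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an asexual population with logistic competition in a joint limit of the carrying
capacity $K\to\infty$, the mutation step $\s_K\to0$ and the mutation probability $u_K$.
Baar, Bovier and Champagnat derived the canonical equation of adaptive dynamics (CEAD) for
$\s_K\gg K^{-1/2+\alpha}$ and $\exp(-K^\alpha)\ll u_K\ll\s_K^{1+\alpha}/(K\ln K)$.
We replace these conditions by
\[
Ku_K\ln(1+K^2\s_K^2)\to0
\]
and the necessary requirement that the evolutionary time scale be subexponential in $K$.
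For symmetric mutation laws the limit is the CEAD in this entire range, which includes frequent
mutations ($u_K=1$, $\s_K\ll K^{-3/2}$). For general laws it is the CEAD if $K\s_K\to\infty$, and
an equation built from Kimura's fixation probability if $K\s_K$ is of order one. If $K\s_K$ tends
to $0$ or to $\infty$, we also prove that the CEAD fails whenever the displayed quantity has a finite
positive limit. For $K\s_K\to\infty$ and beneficial mutations of a single size we find the equation that
replaces it. The proofs use Lyapunov functions of the trait frequencies and do not follow
individual invasions.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the long-term evolution of a population whose members carry a real-valued
trait, reproduce clonally, mutate at birth and compete with each other. Adaptive dynamics predicts
that a large population with small and rare mutations stays concentrated near one trait, which
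climbs the gradient of the invasion fitness. The differential equation for this trait is the
canonical equation of adaptive dynamics (CEAD) of Dieckmann and Law \cite{DL}. We ask how small and
how rare the mutations have to be.

The first derivations from the individual-based model of \cite{FM} took limits one after the other.
Champagnat \cite{C} obtained the trait substitution sequence for large populations and rare
mutations, and Champagnat and M\'el\'eard \cite{CM} passed from it to the CEAD. Successive limits
are also used in \cite{CL} for finite populations and in \cite{Paul} for power-law mutation rates;
see \cite{BK} for a recent survey. Baar, Bovier and Champagnat \cite{BBC} were the first to let the
population size $K$, the mutation probability $u_K$ and the mutation step $\s_K$ vary together.
They need the selective advantage of a mutant to exceed the fluctuations of the population density,
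and they need the population to become exactly monomorphic between invasions. At the other end of the
parameter space, Champagnat and Hass \cite{CH} obtained the CEAD for a model of constant size with
frequent mutations and $\s_K\ll K^{-2-\epsilon}$. They left the extension to the logistic model open.

Population genetics suggests that the true obstruction is interference between mutations. For
strongly selected mutations it should set in when selective sweeps begin to overlap, as argued by
Gerrish and Lenski \cite{GL}. For Moran models with only beneficial mutations, this is supported by
the theorem of Udomchatpitak and Schweinsberg \cite{US} below the threshold, and by that of Hermann
et al.\ \cite{HGSTW} at the threshold, for fitness increments that do not vanish. For vanishing
increments see the outlook in \cite{BHTW}. For nearly neutral mutations, the non-rigorous analysis
in \cite{GD,GWND} identifies $K^3u_K\s_K^2$ as the relevant parameter.

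Our purpose is to prove convergence in the logistic model all the way up to these two thresholds.
Both are expressed by the single number
\[
\lambda_K\equiv Ku_K\ln(1+K^2\s_K^2).
\]
We show that $\lambda_K\to0$ is sufficient. In both the strongly selected and the nearly neutral
regime we show that it cannot be relaxed to $\lambda_K\to\lambda$, however small $\lambda>0$ is.

In this range the population need not return to a monomorphic state between invasions, mutants of
mutants do appear, and the density fluctuations can be much larger than $\s_K$. We therefore do not
cut the path into invasion phases. We pass to trait frequencies, on which density fluctuations
act only through a relative error, and construct explicit functions of the frequencies whose drift
determines the time average of the trait variance.

Sections \ref{s:model} and \ref{s:prev} contain the model and the closest earlier theorems. The
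results and a sketch of the argument are in Section \ref{s:main}. After the preparations of Section
\ref{s:elem}, the cases $\lim K\s_K>0$ and $\lim K\s_K=0$ are analysed in Sections \ref{s:inv} and
\ref{s:neutral}. Sections \ref{s:conv} and \ref{s:thr} complete the proofs, and the appendix holds
three calculus facts.

\section{The individual-based model}\label{s:model}

We use the model of \cite{BBC}. Traits belong to a compact interval $\cX$. A population of $N_t$
individuals with traits $x_1(t),\dots,x_{N_t}(t)$ is encoded by
$\nu^K_t=K^{-1}\sum_i\delta_{x_i(t)}$, an element of the space $\mathcal M(\cX)$ of finite measures
with the weak topology. We write $\la\nu,\varphi\ra=\int\varphi\,d\nu$. Let $u_K,\s_K\in(0,1]$.
In the state $\nu$, an individual with trait $x$
\begin{enumerate}[(i)]
\item gives birth at rate $b(x)$;
\item dies at rate $d_\nu(x)\equiv d(x)+\int c(x,x')\nu(dx')$.
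\end{enumerate}
A child inherits the trait $x$, except that with probability $u_Km(x)$ it receives the trait
$x+\s_Kh$, where $h$ has law $M(x,\cdot)$. These rates define a Markov jump process
$(\nu^K_t)_{t\ge0}$, see \cite{FM}. Its generator is denoted by $\LL$.

\begin{assumption}\label{a:model}
\begin{enumerate}[(i)]
\item The functions $b,d,c$ are nonnegative and of class $C^2$, with $b(x)>d(x)$ and $c(x,x)>0$ for all $x$.
\item For some $A\in\mathbb N$, each $M(x,\cdot)$ is a probability on $\{-A,\dots,A\}$, and
$x+\s_Kh\in\cX$ whenever $M(x,h)>0$.
\item The functions $m:\cX\to[0,1]$ and $M(\cdot,h)$ are Lipschitz.
\end{enumerate}
\end{assumption}

Lipschitz continuity of $M(\cdot,h)$ is not listed among the assumptions of \cite{BBC}, but it is
used in the proofs there.

\section{Some notation and previous results}\label{s:prev}

The equilibrium density of a population with the single trait $x$ is
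$\bar z(x)=(b(x)-d(x))/c(x,x)$, and the invasion fitness of $x'$ in it is
$f(x',x)=b(x')-d(x')-c(x',x)\bar z(x)$. We abbreviate
\[
g(x)\equiv\partial_1f(x,x),\qquad a(x)\equiv\frac{\bar z(x)g(x)}{b(x)},\qquad
\mu_h(x)\equiv m(x)b(x)M(x,h),\qquad \rho_K\equiv Ku_K\s_K^2 .
\]
The CEAD is the equation $\dot x=v_\infty(x)$, and its classical form is $\dot x=v_0(x)$, where
\begin{equation}\label{e:cead}
v_\infty(x)\equiv m(x)\bar z(x)\sum_hh\,[h\,g(x)]_+M(x,h),\qquad
v_0(x)\equiv\tfrac12\,m(x)\bar z(x)g(x)\sum_hh^2M(x,h).
\end{equation}
As usual, $\alpha_K\ll\beta_K$ means $\alpha_K/\beta_K\to0$.

\begin{theorem}[Theorem 4.1 in \cite{BBC}]\label{t:bbc}
Let Assumption \ref{a:model} hold with $m\in C^2$, and let $g(x_0)\ne0$. Let
$\nu_0^K=K^{-1}N_0\delta_{x_0}$, where $N_0/K$ tends to $\bar z(x_0)$ in law and is bounded in
$L^p$ for some $p>1$. If, for some $\alpha>0$,
\[
K^{-1/2+\alpha}\ll\s_K\ll1\qquad\text{and}\qquad
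\exp(-K^\alpha)\ll u_K\ll\frac{\s_K^{1+\alpha}}{K\ln K},
\]
then $(\nu^K_{t/\rho_K})_{t\le T}$ converges in probability in $\mathbb D([0,T],\mathcal M(\cX))$ to
$(\bar z(x_t)\delta_{x_t})_{t\le T}$, where $\dot x_t=v_\infty(x_t)$.
\end{theorem}

Two later results concern populations of constant size $K$. In \cite[Theorem 2.1]{CH} mutations
occur at rate of order one and have a centred density. The mean trait converges to the solution of
the classical CEAD if $K^{-C\ln K}\ll\s_K\ll K^{-2-\epsilon}$ for some $\epsilon>0$ and all $C>0$. In
\cite[Theorem 1.1]{US} every mutation multiplies the fitness by $1+\s_K$. If $u_K\ll1/(K\ln K)$ and
$K^{-\eta}\ll\s_K\ll1$ for some $\eta<1$, the rescaled times of any fixed number of sweeps converge
to those of a Poisson process. The time scale of the CEAD, in contrast, contains of order $1/\s_K$
sweeps. None of these results is used below.

\section{The main results}\label{s:main}

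For $0<\gamma<\infty$ define
\begin{equation}\label{e:vgamma}
v_\gamma(x)\equiv\sum_h\mu_h(x)\,\frac{a(x)h^2}{1-e^{-\gamma a(x)h}},
\end{equation}
where the fraction is $h/\gamma$ if $a(x)h=0$. In the same notation,
$v_\infty=\sum_h\mu_hh[ah]_+$ and $v_0=\frac a2\sum_h\mu_hh^2$.

\begin{assumption}\label{a:scale}
\begin{enumerate}[(i)]
\item $\s_K\to0$ and $K\s_K\to\gamma\in[0,\infty]$. If $\gamma=0$, then $\sum_hhM(x,h)=0$ for all $x$.
\item $\nu^K_0=K^{-1}N_0\delta_{x_0}$, where $g(x_0)\neq0$ and $N_0/K\to\bar z(x_0)$ in probability.
\end{enumerate}
\end{assumption}

Under our assumptions $v_\gamma$ is Lipschitz and does not point outwards at the ends of $\cX$. So
$\dot x_t=v_\gamma(x_t)$ has a unique global solution started at $x_0$.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:model} and \ref{a:scale} hold, and suppose that
\begin{gather}
Ku_K\s_K^2\gg e^{-\epsilon K}\quad\text{for every }\epsilon>0,\label{e:lower}\\
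\lambda_K=Ku_K\ln(1+K^2\s_K^2)\to0.\label{e:upper}
\end{gather}
Let $\dot x_t=v_\gamma(x_t)$, and let $T>0$ be such that $g(x_t)\ne0$ for $t\le T$. Then
\begin{equation}\label{e:conv}
\sup_{t\le T}\Big(\big|\la\nu^K_{t/\rho_K},1\ra-\bar z(x_t)\big|
+\max\big\{|x-x_t|:x\in\Supp\nu^K_{t/\rho_K}\big\}\Big)\to0\quad\text{in probability.}
\end{equation}
In particular,
\begin{equation}\label{e:skor}
(\nu^K_{t/\rho_K})_{t\le T}\to(\bar z(x_t)\delta_{x_t})_{t\le T}
\quad\text{in probability in }\mathbb D([0,T],\mathcal M(\cX)).
\end{equation}
\end{theorem}

The next theorem shows that the two conditions are sharp.

\begin{theorem}\label{t:sharp}
Let Assumptions \ref{a:model} and \ref{a:scale} hold and let $\dot x_t=v_\gamma(x_t)$. In each of
the following cases, \eqref{e:skor} is false for every $T>0$.
\begin{enumerate}[(a)]
\item Condition \eqref{e:lower} fails.
\item $\gamma\in\{0,\infty\}$, $v_\gamma(x_0)\ne0$ and $\lambda_K\to\lambda\in(0,\infty)$.
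\end{enumerate}
\end{theorem}

When all beneficial mutations have the same size, we can identify the limit at the threshold.

\begin{theorem}\label{t:crit}
Let Assumptions \ref{a:model} and \ref{a:scale} and \eqref{e:lower} hold, with $\gamma=\infty$ and
$\lambda_K\to\lambda\in(0,\infty)$. Suppose that $g(x_0)>0$ and $M(\cdot,h)=0$ for $h\ge2$. Then
\eqref{e:conv} holds for every $T>0$, with
\begin{equation}\label{e:crit}
\dot x_t=\frac{v_\infty(x_t)}{1+\frac\lambda2\,m(x_t)\bar z(x_t)M(x_t,1)}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item For $\gamma=\infty$, Theorem \ref{t:main} gives the CEAD whenever
\[
K^{-1}\ll\s_K\ll1\qquad\text{and}\qquad
e^{-\epsilon K}\ll u_K\ll\frac1{K\ln(K\s_K)}\quad\text{for all }\epsilon>0.
\]
This contains Theorem \ref{t:bbc} and improves its lower bound on $\s_K$ and both its bounds on $u_K$.
\item If all $M(x,\cdot)$ are symmetric, then $v_\gamma=v_0$ for every $\gamma$, because
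$(1-e^{-s})^{-1}+(1-e^{s})^{-1}=1$. By passing to subsequences, the classical CEAD then follows from
$\s_K\to0$, \eqref{e:lower} and \eqref{e:upper}, with no condition on $K\s_K$.
\item For $u_K=1$ and centred mutations the range is $e^{-o(K)}\le\s_K\ll K^{-3/2}$, and the exponent
$3/2$ is sharp. This is the extension to the logistic model asked for in \cite{CH}, in a larger
range. For $\gamma=0$ we never use that $h$ is an integer: the proof applies to any centred laws on
$[-A,A]$ whose variance is Lipschitz in $x$. Without centring, the mutation bias would contribute a
velocity of order $1/(K\s_K)$.
\item The restriction on $T$ is void if $\gamma\in\{0,\infty\}$ or if $M$ is symmetric. The zeros of
$g$ are then rest points of a Lipschitz field and cannot be reached in finite time. The same holds
for \eqref{e:crit}.
\item Equation \eqref{e:crit} says that the time between two substitutions is the waiting time for a
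successful mutant plus the time it needs to become macroscopic. For a Moran model with a fixed
fitness increment, an explicit speed at the threshold was obtained in \cite{HGSTW}.
\item We prove no converse to \eqref{e:upper} for $0<\gamma<\infty$, where it reads $Ku_K\to0$, and
we do not study the case $\lambda_K\to\infty$.
\end{enumerate}
\end{remark}

\subsection{The main idea and the structure of the proof}

The mean trait $X$ moves at speed $gV$, where $V$ is the trait variance, plus the mutation bias. So
we have to compute the time integral of $V$. Following the perturbed test function method
\cite{PSV}, we look for a small function of the population whose drift is $-gV$ plus an explicit term.

\emph{The case $\gamma>0$.} Suppose that only two traits are present, at distance $\s_Kk$, and that
the fitter one has frequency $q$. The expected change of $X$ until fixation is about
$\s_Kk(\pi(q)-q)$, where $\pi$ is Kimura's fixation probability \cite{Ki}. We write this as
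$\s_K(1-q)\phi_k(q)$ and extend it to arbitrary frequencies $(p_i)$ as
$\s_K\sum_{i<j}p_i\phi_{j-i}(p_j)$. The drift of any such sum consists of a two-type term and a
three-type term, and the latter has a sign as soon as $(q\phi_k)'$ increases with $k$. Weights growing
geometrically in $k$ thus produce a Lyapunov function, which controls the width of the population. A
similar sum over triples shows that the three-type term contributes $O(\lambda_K)$.

\emph{The case $\gamma=0$.} We bound $\int gV$ from both sides. The upper bound comes from the cumulant
generating function of the traits at the point $Ka/2$, where its drift contains a perfect square.
(Generating functions of the fitness distribution are a familiar tool in the heuristic theory of
adaptation.) The lower bound comes from a bounded function of the distance between two individuals.

\emph{Concentration.} In both cases the same functions show that no individual is far ahead of the mean.
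Selection then removes the individuals far behind it, and the total mass follows its equilibrium.

\section{The frequency process and some elementary properties}\label{s:elem}

From now on, except in the proof of Theorem \ref{t:sharp}(a), we suppose that Assumptions
\ref{a:model} and \ref{a:scale} and \eqref{e:lower} hold, and that either $\lambda_K\to0$, or
$\gamma\in\{0,\infty\}$ and $\lambda_K\to\lambda\in(0,\infty)$. We drop the index $K$ from
$u,\s,\rho,\nu$, take $K$ large, and put $\ka\equiv K\s$, so that $\rho=u\ka\s$. Then
\begin{equation}\label{e:regimes}
Ku\to0\ \text{ if }\gamma>0,\qquad K^2\rho\sim\lambda_K\ \text{ if }\gamma=0,\qquad
\rho\ln K\to0\ \text{ in both cases.}
\end{equation}
For the last claim when $\gamma>0$, write $\ln K=\ln\ka+\ln(1/\s)$.

Let $(x_t)$ solve $\dot x=v(x)$, where $v$ is the vector field of the theorem under consideration.
After a reflection of $\cX$ we may suppose that $g(x_t)>0$ on $[0,T]$. After a change of $N_0$ on an
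event of vanishing probability, $|N_0/K-\bar z(x_0)|$ is bounded by a deterministic null sequence.

\begin{notation}
We work in the original time scale and put $y_t=x_{\rho t}$. The functions $g,a,\mu_h,v,v_\gamma$
written without argument are evaluated at $y_t$. Let $p=\nu/\la\nu,1\ra$ be the trait distribution;
$\Cov$ and $\Var$ refer to $p$. Let $X$ and $V$ be its mean and variance, and set
\[
Y=\max\Supp p-X,\qquad Z=N/K-\bar z(y),\qquad \cE=|Z|+\max_{x\in\Supp p}|x-y|,\qquad
\ve=\cE+\s+K^{-1}.
\]
For a small fixed $\delta>0$, let
\[
\zeta\equiv\inf\{t:\cE_t>\delta\}\wedge (T/\rho).
\]
Note that $\cE_t\le2\delta$ for $t\le\zeta$. All estimates on drifts are for $t<\zeta$. The
positive constants $C,c_0$, and those in $O(\cdot)$, are deterministic, may change from line to line,
and do not depend on $K$ or on sufficiently small $\delta$. The symbols $o_P(1)$ and $O_P(1)$ denote
random variables, not depending on $t$, which tend to zero in probability, respectively are tight.
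\end{notation}

\begin{definition}
A process $(\cR_t)_{t\le\zeta}$ is a \emph{remainder} if
$|\cR_t|\le o_P(1)+\int_0^t\cE_sJ_s\,ds$ for all $t\le\zeta$, where $J\ge0$ and
$\int_0^\zeta J\,ds=O_P(1)$. The symbol $\cR_t$ may denote a different remainder at each occurrence.
\end{definition}

For such $J$, the process $\int_0^t\ve J\,ds$ is a remainder as well.

For fixed $K$, the jump rates and all functions $F$ of time and state used below are bounded up to
$\zeta$, and the functions are Lipschitz in time. So $F_t-F_0-\int_0^t(\partial_s+\LL)F\,ds$, stopped
at $\zeta$, is a martingale. Its bracket is $\int\Gamma F\,ds$, where $\Gamma F$ is the sum over all
jumps of the rate times the squared increment of $F$. By Lenglart's inequality the martingale is
uniformly $o_P(1)$ if $\int_0^\zeta\Gamma F\,ds=o_P(1)$. Moreover, if $F,D_1,D_2\ge0$ and
$(\partial_t+\LL)F\le-D_1+D_2$ before a stopping time $\tau\le\zeta$, optional stopping gives
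\begin{equation}\label{e:super}
\max\Big\{\E\int_0^\tau D_1\,ds,\ \sup_{R>0}R\,\PP\Big[\sup_{t\le\tau}F_t\ge R\Big]\Big\}
\le\E\Big[F_0+\int_0^\tau D_2\,ds\Big].
\end{equation}

Adding or removing an individual of trait $x$ turns $p$ into
$p^{\pm,x}=p\pm(\delta_x-p)/(N\pm1)$. We split $\LL=\LL_0+\LL_1$, where $\LL_0$ is the generator for
$u=0$ and, for functions of $p$,
\[
\LL_1F=uN\sum_{x,h}p(x)\mu_h(x)\big[F(p^{+,x+\s h})-F(p^{+,x})\big].
\]
Linear functions satisfy a version of Price's identity \cite{Pr}:
\begin{equation}\label{e:price}
\LL_0\la p,\varphi\ra=\Cov(\varphi,r)=\sum_{x<x'}p(x)p(x')\big(\varphi(x')-\varphi(x)\big)\big(r(x')-r(x)\big),
\end{equation}
where $r\equiv\frac N{N+1}b-\frac N{N-1}d_\nu$. On the convex hull of $\Supp p$ we have
$r'=g+O(\ve)$, and both $b$ and $d_\nu$ equal $b(y)+O(\ve)$. Hence, for $x,x'\in\Supp p$,
\begin{equation}\label{e:rates}
r(x')-r(x)=(g+O(\ve))(x'-x),\qquad
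\frac{Nb(x)}{(N+1)^2},\ \frac{Nd_\nu(x)}{(N-1)^2}=\frac g{Ka}(1+O(\ve)).
\end{equation}
We take $\delta$ so small that $r(x')-r(x)\ge c_0(x'-x)$ for $x'>x$. The error in \eqref{e:rates}
is relative, which is why we need no comparison between $\s$ and $K^{-1/2}$. In particular,
\begin{equation}\label{e:mean}
\LL X=gV+\rho\vm+O(\ve(V+\rho)),\qquad\Gamma X\le C(V+\rho)/K,\qquad
\vm\equiv\ka^{-1}\sum_hh\mu_h .
\end{equation}
For $\gamma=0$ we have used that $\LL_1X=0=\vm$.

The next lemma controls the total mass and the rear of the population by its mean and its front.

\begin{lemma}\label{l:loc}
For all $t\le\zeta$, $\ \cE_t\le C\sup_{s\le t}(|X_s-y_s|+Y_s)+o_P(1)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1]$ and let $\tau=\zeta\wedge\inf\{t:|X_t-y_t|+Y_t>\eta\}$. Before $\tau$ all traits
are at most $y+\eta$. By Markov's inequality for the distance to the largest trait, at least half of
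the individuals have a trait $\ge X-Y\ge y-\eta$.

Let $\theta=2\eta^{-1}\ln K$, $\varphi(x)=e^{\theta(y-2\eta-x)}$ and $F=\la p,\varphi\ra$. All terms
in \eqref{e:price} are nonpositive. Keeping those with $x\le y-2\eta$ and $x'\ge y-\eta$, we get
$\LL_0F\le-c_0\eta(F-1)_+$. Also $(\partial_t+\LL_1)F\le\epsilon_KF$, where
\[
\epsilon_K=C\rho\theta+Cu\theta\s e^{A\theta\s}\ \text{ if }\gamma>0,\qquad
\epsilon_K=C\rho\theta+Cu\theta^2\s^2\ \text{ if }\gamma=0;
\]
the second case uses the centring. By \eqref{e:regimes} and $e^{A\theta\s}=K^{o(1)}$, we have
$\epsilon_K\to0$ and $\epsilon_K\le\rho K^{o(1)}$. Thus $(\partial_t+\LL)F\le\epsilon_K$ for large
$K$. A single individual with trait $\le y-3\eta$ forces $F\ge K^2/N\ge c_0K$. By \eqref{e:super},
the probability that there is one at some time $t\le\tau$ is at most $K^{-1+o(1)}$.

Now let $\tau'$ be the minimum of $\zeta$ and the first time at which some trait is at distance more
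than $3\eta$ from $y$. We have shown that $\PP[\tau'\ge\tau]\to1$. Before $\tau'$ we have
$\la p,b-d_\nu\ra=-c(y,y)Z+O(\eta)$. So for large $K$ the functions $G=e^{\pm\eta KZ}$ satisfy
\[
(\partial_t+\LL)G\le\eta NG\,\big(\mp c(y,y)Z+C\eta\big).
\]
For a suitable constant $C_1$, this is nonpositive if $\pm Z\ge C_1\eta$ and at most
$CKe^{C_1\eta^2K}$ otherwise. By \eqref{e:super} and \eqref{e:lower},
\[
\PP\Big[\sup_{t\le\tau'}|Z_t|\ge(C_1+1)\eta\Big]\le C(1+K/\rho)e^{-\eta^2K}\to0 .
\]
Hence, with probability tending to one, $\cE_t\le(C_1+4)\eta$ for every $t\le\zeta$ with
$\sup_{s\le t}(|X_s-y_s|+Y_s)\le\eta$. This supremum is at most $6\delta\le1$. Apply the conclusion
to $\eta=1/n,2/n,\dots,1$, with $n$ arbitrarily large.
\end{proof}

\section{The regime of successive invasions}\label{s:inv}

In this section $\gamma>0$, so that $\ka\ge c_0$, $K^{-1}\le C\s$ and $Ku\to0$. We prove the
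following statement.

\begin{theorem}\label{t:inv}
We have $\sup_{t\le\zeta}Y_t=o_P(1)$ and $\int_0^\zeta V\,ds=O_P(1)$. If $\lambda_K\to0$, then
\[
\int_0^t(gV+\rho\vm-\rho v_\gamma)\,ds=\cR_t .
\]
\end{theorem}

\begin{notation}
Type $j\in\mathbb Z$ is the trait $x_0+\s j$, and $p_j,r_j,\mu_h^j$ are the values of $p,r,\mu_h$
there. In sums over $i<j$ we always write $k=j-i$. Let $0<a_-\le a_+$ be the extreme values of
$a(x_t)$ on $[0,T]$. Put $\beta=a_-\ka/2$, $L=\ln(1+\beta)$ and, for $q\in[0,1]$,
\[
\omega(q)=\frac{\beta q}{1+\beta q},\qquad\Lambda(q)=\frac{\ln(1+\beta q)}L,\qquad
\chi(q)=1-e^{-\beta q}+\Lambda(q).
\]
Then $\omega$ is comparable to $\min(1,\ka q)$, and
\[
q\le C\omega,\qquad\chi\le C\omega,\qquad\chi'\le C\ka,\qquad q\Lambda'=\omega/L,\qquad KuL\le C\lambda_K .
\]
We measure the diversity of the population by
\[
H=\sum_{i<j}k8^kp_ip_j,\qquad W=\sum_{i<j}k8^kp_i\,\omega(p_j),\qquad
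\cD=\s\sum_{i<j}k8^kp_ip_j\big(1+\chi'(p_j)\big).
\]
Thus $V\le\s^2H$, $H\le CW$ and $\cD\ge\s H+\s W/L$.
\end{notation}

\subsection{Sums over pairs of types}

A \emph{profile} is a sequence $\phi=(\phi_k)_{k\ge1}$ of $C^3$ functions on $[0,1]$ with
$\phi_k(0)=0$. It may depend on $K$ and on time. We set $\phi_k=0$ for $k\le0$, and
\[
\phi_k^*(q)\equiv\phi_k(q)+q\phi_k'(q),\qquad F_\phi\equiv\sum_{i<j}p_i\,\phi_k(p_j).
\]
The profile is \emph{regular} if
\[
0\le\phi_k'\le C\ka k8^k,\qquad0\le-\phi_k''\le C\ka k\,\phi_k',\qquad|\phi_k'''|\le C(\ka k)^2\phi_k' .
\]
In that case $q\phi_k'\le\phi_k$ by concavity, so $\phi_k\le\phi_k^*\le2\phi_k$. Define
\begin{align*}
\cA_k\varphi&\equiv k\big((1-q)\varphi\big)'+\frac{\big((1-q)\varphi\big)''}{\ka a}
=(1-q)\Big(k\varphi'+\frac{\varphi''}{\ka a}\Big)-k\varphi-\frac{2\varphi'}{\ka a},\\
\cT_\phi&\equiv\sum_{(i,j,l)}p_ip_l\,(r_l-r_i)\big[\phi^*_{j-i}(p_j)-\phi^*_{j-l}(p_j)\big],\\
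\cI_\phi&\equiv\frac1\ka\sum_{h=1}^A\sum_lp_l\big[\mu^l_h\,\phi_h'(p_{l+h})+\mu^l_{-h}\,\phi_h(1)\big].
\end{align*}
Here and below, $\sum_{(i,j,l)}$ runs over all triples with $j>i$, $l>i$ and $j\ne l$. Observe that
\begin{equation}\label{e:sign}
\text{if $k\mapsto\phi_k^*(q)$ is nondecreasing on $\mathbb Z$ for all $q$, then every term of $\cT_\phi$ is nonnegative.}
\end{equation}

\begin{lemma}\label{l:gen}
For a regular profile,
\begin{align}
\LL_0F_\phi&=\s g\sum_{i<j}p_ip_j\big[\cA_k\phi_k+O\big(\ve k(\phi_k+\phi_k')\big)\big](p_j)-\cT_\phi,\label{e:L0}\\
\LL_1F_\phi&=u\ka\,\big[\cI_\phi+O(\s+H)\big].\label{e:L1}
\end{align}
\end{lemma}

\begin{proof}
A clonal birth or a death of type $n$ changes $p_i$ by $\Delta_i=\pm(\one_{n=i}-p_i)/(N\pm1)$. Only
types that are present contribute to $\LL_0F_\phi$, and for those $\s k\le2\ve$. By \eqref{e:price},
with $\bar r=\la p,r\ra$, the terms of first order in $\Delta$ contribute
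\[
\sum_{i<j}p_i\big[(r_i-\bar r)\phi_k(p_j)+(r_j-\bar r)p_j\phi_k'(p_j)\big]
=\sum_j\Cov\big(\phi^*_{j-\cdot}(p_j),r\big)+\sum_{i<j}p_ip_j(r_j-r_i)\phi_k'(p_j).
\]
Expand the covariance as a sum over pairs $i<l$. The pairs with $l\ne j$ give $-\cT_\phi$. Those with
$l=j$ combine with the last sum to $\sum_{i<j}p_ip_j(r_j-r_i)(\phi_k'-\phi_k^*)(p_j)$. Here
$\phi_k'-\phi_k^*=((1-q)\phi_k)'$ and $r_j-r_i=\s k(g+O(\ve))$.

The rest of the increment of $p_i\phi_k(p_j)$ is
$\frac12p_i\phi_k''(q)\Delta_j^2+\phi_k'(q')\Delta_i\Delta_j$, for some $q,q'$ within $C/K$ of $p_j$.
Since $\ka k/K\le2\ve$, regularity gives $\phi_k'(q')=(1+O(\ve))\phi_k'(p_j)$ and
$\phi_k''(q)=\phi_k''(p_j)+O(\ve\ka k\phi_k'(p_j))$. For $i\neq j$,
\begin{equation}\label{e:cov}
\sum_np_n(\one_{n=j}-p_j)^2=p_j(1-p_j),\qquad\sum_np_n(\one_{n=i}-p_i)(\one_{n=j}-p_j)=-p_ip_j,
\end{equation}
and the absolute values of the terms in the second sum add up to at most $3p_ip_j$. By
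\eqref{e:rates}, births and deaths together therefore contribute
\[
\frac g{Ka}\,p_ip_j\big[(1-p_j)\phi_k''-2\phi_k'+O(\ve\ka k\phi_k')\big](p_j).
\]
As $1/K=\s/\ka$, this proves \eqref{e:L0}.

Let $\hat p=\frac N{N+1}p$ and $\nabla_nF=(N+1)[F(p^{+,n})-F(\hat p)]$, where $F(\hat p)$ is given by
the same formula as $F(p)$. Then
\begin{equation}\label{e:nabla}
\LL_1F=u\sum_{l,h}\hat p_l\,\mu_h^l\,(\nabla_{l+h}F-\nabla_lF),\qquad
\nabla_nF_\phi=\sum_{i>n}\phi_{i-n}(\hat p_i)+\sum_{i<n}\hat p_i\,\phi'_{n-i}(q_n),
\end{equation}
with $|q_n-p_n|\le1/N$. For $|n-l|\le A$, a term of $\nabla_nF_\phi$ with $i\ne l$ is at most
$C\ka|i-l|8^{|i-l|}p_i$. These terms contribute $O(u\ka H)$. A term with $i=l$ occurs only for
$n=l+h$, $h\neq0$. Up to $O(\ka(\s+1-p_l))$, it equals $\phi_h'(p_{l+h})$ if $h>0$ and $\phi_{-h}(1)$
if $h<0$. Since $\sum_lp_l(1-p_l)\le H$, we obtain \eqref{e:L1}.
\end{proof}

\subsection{A Lyapunov function}

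\begin{lemma}\label{l:lyap}
Let $U=\sum_{i<j}8^kp_i\,\omega(p_j)$. Then $\s\sup_{t\le\zeta}U_t=O_P(1)$, and
\begin{equation}\label{e:apriori}
\s\,\E\int_0^\zeta\cD\,ds\le C,\qquad\rho\,\E\int_0^\zeta H\,ds\le CKu,\qquad
\rho\,\E\int_0^\zeta W\,ds\le C\lambda_K .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_k(q)=1-e^{-2a_+\ka kq}$ and $\phi_k=8^k(\varphi_k-\eta\chi)$, with a small constant
$\eta>0$. This is a difference of two regular profiles, and we apply Lemma \ref{l:gen} to each. Since
$\varphi_k''=-2a_+\ka k\varphi_k'$ and $q\varphi_k'\le\varphi_k$,
\[
\cA_k\varphi_k\le-k\big[(1-q)\varphi_k'+\varphi_k\big]\le-\tfrac k2(\varphi_k+\varphi_k'),
\qquad\text{and}\qquad\varphi_k+\varphi_k'\ge c_0 .
\]
Since $-\chi''\le\beta\chi'$, $q\chi'\le\chi\le2$ and $\chi'\le C\ka$, we also have
$\cA_k\chi\ge\frac k2\chi'-Ck$. So for small $\eta$ and $\delta$, the square bracket in \eqref{e:L0},
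including the errors of both profiles, is at most $-c_0k8^k(1+\chi')$.

Choose $\eta$ so small that also $4\eta\chi\le\varphi_1$. Then $8^{-k}\phi_k$ and $8^{-k}\phi_k^*$
lie in $[\varphi_k/2,2\varphi_k]$. As $\varphi_k$ increases with $k$, so does $\phi_k^*$. Hence
$\cT_\phi\ge0$ by \eqref{e:sign}, and $F_\phi\ge c_0U$. Finally $|\cI_\phi|\le C$ and
$u\ka H\le Ku\,\cD$, where $Ku\to0$. Therefore
\[
\LL F_\phi\le-c_0\cD+Cu\ka .
\]
Since $F_\phi=0$ at time $0$ and $u\ka/\rho=1/\s$, the bounds on $U$ and $\cD$ follow from
\eqref{e:super}. The other two follow from $\cD\ge\s H+\s W/L$.
\end{proof}

We call a regular profile \emph{tame} if $\phi_k'\le Ck^2\chi'$ and
$|\partial_t\phi_k|\le C\rho k^2\omega$. Then also $\phi_k\le Ck^2\omega$. Each tame profile yields a
balance equation.

\begin{lemma}\label{l:bal}
For a tame profile,
\[
\int_0^t\Big[\s^2g\sum_{i<j}p_ip_j\,\cA_k\phi_k(p_j)-\s\cT_\phi+\rho\,\cI_\phi\Big]ds=\cR_t .
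\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:gen}, the integrand is $\s\LL F_\phi+O(\ve\s\cD+\rho\s+\rho H)$. By
\eqref{e:apriori}, the error integrates to a remainder. For each $k$ we have
$\sum_ip_i\omega(p_{i+k})\le\min(1,8^{-k}U)\le8^{-k/2}\sqrt U$. Hence
$F_\phi+\rho^{-1}|\partial_tF_\phi|\le C\sqrt U$. By Lemma \ref{l:lyap}, both
$\s\sup_{t\le\zeta}F_\phi$ and $\s\int_0^\zeta|\partial_sF_\phi|\,ds$ are $o_P(1)$.

It remains to bound the martingale. Let $B_n=\partial F_\phi/\partial p_n$. In a jump without
mutation, each frequency at most doubles and each $\phi_k'(p_j)$ changes by a bounded factor. So such
a jump of type $n$ changes $F_\phi$ by at most $C(B_n+\la p,B\ra)/K$. By Cauchy--Schwarz,
\[
B_n^2\le C\ka\sum_{k\ge1}\big(k^6p_{n+k}+k^4p_{n-k}\chi'(p_n)\big).
\]
These jumps thus contribute at most $C\la p,B^2\ra/K\le C\cD$ to $\Gamma F_\phi$. By
\eqref{e:nabla}, a mutation alters the effect of a birth from type $l$ by at most
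$C\s\sum_ip_i(1+|i-l|^2)$. Altogether $\Gamma F_\phi\le C\cD+C\rho(1+H)$, and so
$\E\int_0^\zeta\Gamma(\s F_\phi)\,ds\le C\s\to0$.
\end{proof}

\subsection{Sums over triples of types}

For a tame profile, $0\le\phi_k^*\le Ck^2\omega$. Therefore $|\cT_\phi|\le C\cT$, where
\[
\cT\equiv\s\sum_{(i,j,l)}p_ip_l\,(l-i)\,2^{j-i}\omega(p_j).
\]

\begin{lemma}\label{l:triple}
$\s\,\E\int_0^\zeta\cT\,ds\le C\lambda_K$.
\end{lemma}

\begin{proof}
Let $\psi_k(q)=2^k(1-e^{-\Xi\ka kq})$ for $k\ge1$ and $\psi_k=0$ for $k\le0$. The large constant
$\Xi$ is chosen below, and $\delta$ is then taken small compared with $1/\Xi$. Write
$\psi=\psi_{j-i}(p_j)$ and $\tilde\psi=\psi_{l-i}(p_l)$, and let
\[
G=\sum_{(i,j,l)}p_i\,\psi\,\tilde\psi .
\]

\emph{First-order terms of $\LL_0G$.} For fixed $j\ne l$ they equal
\[
\Cov(S,r)+\sum_ip_i\big[(r_j-r_i)p_j\psi'\tilde\psi+(r_l-r_i)p_l\psi\tilde\psi'\big],\qquad
S(i)\equiv\psi\tilde\psi+p_j\psi'\tilde\psi+p_l\psi\tilde\psi' .
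\]
We have $\psi\tilde\psi\le S(i)\le3\psi\tilde\psi$, and lowering $i$ by one multiplies
$\psi\tilde\psi$ by at least $4$. So $S$ is nonincreasing. Also $S(j)=S(l)=0$. In the covariance we
keep only the pairs $(i,j)$ and $(i,l)$. By the symmetry between $j$ and $l$, the first-order terms
sum to at most $2\sum_{(i,j,l)}p_ip_l(r_l-r_i)\psi(\tilde\psi'-\tilde\psi)$.

\emph{Second-order terms.} We use Taylor's formula along each jump. On this segment $p_i$, $\psi$ and
$\tilde\psi$ at most double, and $\psi'$, $\tilde\psi'$ change by a factor in $[\frac12,2]$. By the
bound following \eqref{e:cov} and $p_j\psi'\le\psi$, the mixed derivatives contribute at most
$CK^{-1}\sum_{(i,j,l)}p_ip_l\psi\tilde\psi'$. The pure second derivatives are nonpositive. Of these we
keep only the one in $p_l$, and only for births of type $l$, during which $p_i$ and $\psi$ lose at
most a factor $2$. We arrive at
\[
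\LL_0G\le\s\sum_{(i,j,l)}p_ip_l\,(l-i)\,\psi\,\big[C\tilde\psi'-c_0\tilde\psi-c_0\Xi(1-p_l)^2\tilde\psi'\big],
\]
with $C$ and $c_0$ independent of $\Xi$. For large $\Xi$ the bracket is at most
$-\frac{c_0}2(\tilde\psi+\tilde\psi')\le-\frac{c_0}2$. This is clear for $p_l\le\frac12$. For
$p_l>\frac12$ it follows from $\tilde\psi'/\tilde\psi\le\xi/(e^{\xi/2}-1)$, where
$\xi=\Xi\ka(l-i)$. We fix such a $\Xi$ and obtain $\LL_0G\le-c_0\cT$.

\emph{Mutations.} Let $\Theta_i=\sum_{k\ge1}k2^k\omega(p_{i+k})$ and
$\Omega_i=\sum_{k=1}^A\omega(p_{i-k})\le A$. By Cauchy--Schwarz, $\la p,\Theta+\Theta^2\ra\le CW$.
Also $\la p,\Omega\ra\le C\ka H\le C\ka W$. As $G$ is nondecreasing in each coordinate,
\eqref{e:nabla} gives $\LL_1G\le Cu\sum_n\sum_{|h|\le A}p_n\nabla_{n+h}G$. For $n'=n+h$,
\[
\nabla_{n'}G\le\sum_{j\ne l}\psi_{j-n'}(p_j)\psi_{l-n'}(p_l)+C\ka\sum_{i<n'}p_i\,(n'-i)2^{n'-i}\,\Theta_i .
\]
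In the first sum, one of $j,l$ differs from $n$. So this sum is at most
$C(1+\Theta_n)(\Theta_n+\Omega_n)\le C(\Theta_n+\Theta_n^2+\Omega_n)$. For the second sum we use
$\sum_np_n(n+h-i)_+2^{n+h-i}\le C(1+\Theta_i)$. It follows that $\LL_1G\le Cu\ka W$.

Since $G=0$ at time $0$, \eqref{e:super} and \eqref{e:apriori} give
$\s\E\int_0^\zeta\cT\,ds\le C\rho\,\E\int_0^\zeta W\,ds\le C\lambda_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
The bound on $\int V$ follows from $V\le\s\cD$. If $j$ is the largest type present, then
$\omega(p_j)\ge\omega(1/N)\ge c_0\s$. By Jensen's inequality,
\[
\s U\ge c_0\s^2\sum_ip_i(j-i)^3\ge c_0Y^3/\s .
\]
So $\sup_{t\le\zeta}Y_t=o_P(1)$ by Lemma \ref{l:lyap}.

Now let $\lambda_K\to0$, and let $\phi$ be the tame profile of Proposition \ref{p:kimura}. Since
$\cA_k\phi_k=-k^2$, the first term in Lemma \ref{l:bal} is $-gV$. The second has integral $o_P(1)$ by
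Lemma \ref{l:triple}. For $h\le A$ we have $|\phi_h'(q)-\phi_h'(0)|\le C\ka\,\omega(q)$. With
\eqref{e:ends} and \eqref{e:vgamma}, this gives
\[
\cI_\phi=\frac1\ka\sum_{h=1}^A\big[\mu_h\phi_h'(0)+\mu_{-h}\phi_h(1)\big]+O(\ve+W)=v_\ka-\vm+O(\ve+W).
\]
Finally, $\rho\int_0^\zeta W\,ds=o_P(1)$ by \eqref{e:apriori}, and $v_\ka\to v_\gamma$ uniformly
along the path, because $a\ge a_->0$.
\end{proof}

\section{The nearly neutral regime}\label{s:neutral}

In this section $\gamma=0$, so that $\ka\to0$, $K^2\rho\le C$ and $\vm=0$. The counterpart of Theorem
\ref{t:inv} reads as follows.

\begin{theorem}\label{t:neutral}
We have $\sup_{t\le\zeta}Y_t=o_P(1)$ and $\int_0^\zeta V\,ds=O_P(1)$. If $\lambda_K\to0$, then
$\int_0^t(gV-\rho v_0)\,ds=\cR_t$.
\end{theorem}

\begin{notation}
Let $\theta=Ka/2$, $w(x)=e^{\theta x}/\la p,e^{\theta\cdot}\ra$ and
$Q=\theta^{-2}\Var(w-\ln w)$. Then $\la p,w\ra=1$, $w\le N$ on $\Supp p$,
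$\Var(\ln w)=\theta^2V$ and $\Var w\le2\theta^2(V+Q)$.
\end{notation}

\begin{lemma}\label{l:upper}
We have $\E\int_0^\zeta(V+Q)\,ds\le C$, $\ \sup_{t\le\zeta}Y_t=o_P(1)$, and
\begin{equation}\label{e:up}
\int_0^t\big(g(V+Q)-\rho v_0\big)\,ds\le\cR_t .
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
F=\frac2\theta\ln\la p,e^{\theta\cdot}\ra-2X=-\frac2\theta\la p,\ln w\ra\ge0 .
\]
Adding or removing an individual of trait $x$ changes $\ln\la p,e^{\theta\cdot}\ra$ by
$\ln(1\pm s_\pm)$, where $s_\pm=(w(x)-1)/(N\pm1)$. The jump at a death can be very large. We therefore
let $\tilde F$ be the process that starts at $F_0=0$ and has the same increments as $F$, except that
$\ln(1-s_-)$ is replaced by $\max(\ln(1-s_-),-2)$. Then $\tilde F-F$ is nondecreasing.

By Proposition \ref{p:log} and \eqref{e:rates}, the drift of $\tilde F$ due to $\LL_0$ is at most
\begin{align*}
&\frac2\theta\Big[\Cov(w,r)-\frac g{2\theta}(1-C\ve)\Var w\Big]-2\Cov(\mathrm{id},r)\\
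&\qquad=\frac g{\theta^2}\big[2\Cov(w,\ln w)-\Var w-2\Var(\ln w)\big]+O(\ve(V+Q))
=-(g+O(\ve))(V+Q).
\end{align*}
Because the mutations are centred, $\LL_1X=0$ and
\[
0\le\sum_h\mu_h(x)(e^{\theta\s h}-1)=\theta^2\s^2\big(v_0/a+O(\ve+\ka)\big).
\]
Using $\ln(1+s)\le s$, the drift due to $\LL_1$ is thus
\[
\frac{2uN}\theta\sum_{x,h}p(x)\mu_h(x)\ln\frac{N+w(x)e^{\theta\s h}}{N+w(x)}
\le\frac{2u}\theta\sum_{x}p(x)w(x)\sum_h\mu_h(x)(e^{\theta\s h}-1)=\rho\,\big(v_0+O(\ve+\ka)\big).
\]
Finally, $\partial_tF=2\dot\theta\,\theta^{-2}\la p,w\ln w\ra=O(\rho K^{-1}\ln K)$. As
$\tilde F\ge0$, taking expectations gives the first claim.

Without mutation, the truncated logarithmic increments are $O(|s_\pm|)$. A mutation alters the jump
of $F$ by $O(\s(1+w)/N)$, and $\la p,w^2\ra\le N$. So the bracket of the martingale part of
$\tilde F$ grows at rate at most $C(V+Q+\rho)/K$, and this martingale is uniformly $o_P(1)$. Hence,
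for all $t'\le t\le\zeta$,
\[
F_t-F_{t'}+\int_{t'}^t(g-C\ve)(V+Q)\,ds\le\int_{t'}^t\rho(v_0+C\ve)\,ds+o_P(1).
\]
The choice $t'=0$ gives \eqref{e:up}.

Next, fix $\eta>0$. We average over $t'\in[t-\eta/\rho,t]$, or take $t'=0$ if $t<\eta/\rho$, and get
\[
\sup_{t\le\zeta}F_t\le\frac\rho\eta\int_0^\zeta F\,ds+C\eta+o_P(1).
\]
Since $\la p,w\ln w\ra\ge0$, we have $F\le\frac2\theta\Cov(w,\ln w)\le CK(V+Q)$. As $K\rho\to0$ and
$\eta$ is arbitrary, $\sup_{t\le\zeta}F_t=o_P(1)$. Now $w\le N$ means $Y\le F/2+\theta^{-1}\ln N$,
which proves the second claim.
\end{proof}

For the lower bound we use polynomials in $p$. Given $\vartheta>0$ with $\vartheta\s\to0$ and a
function $\Phi$ on $\mathbb R^n$, let
$\Pi_\Phi=\int\Phi(\vartheta x_1,\dots,\vartheta x_n)\,p(dx_1)\cdots p(dx_n)$. We write
$\Delta\Phi$ for the Laplacian.

\begin{lemma}\label{l:poly}
Let $n\in\{2,3\}$, and let $\Phi:\mathbb R^n\to[0,1]$ be symmetric and smooth with bounded
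derivatives. Suppose that $\Phi$ vanishes whenever two arguments coincide. Then
\begin{gather*}
\LL\Pi_\Phi=-n(n-1)\frac{g+O(\ve)}{Ka}\,\Pi_\Phi+O\big(\sqrt{V\Pi_\Phi}\big)
+u\s^2\vartheta^2\Big[\frac{v_0}a\Pi_{\Delta\Phi}+O(\ve+\vartheta\s)\Big],\\
\Gamma\Pi_\Phi\le C(\Pi_\Phi+u\s^2\vartheta^2)/K .
\end{gather*}
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_\Phi$, and let $\Pi^x\in[0,1]$ be the same integral with $x_1$ fixed at $x$. With
$s=\pm1/(N\pm1)$,
\begin{align*}
\Pi(p^{\pm,x})&=(1-s)^n\Pi+ns(1-s)^{n-1}\Pi^x\\
&=\Pi+ns(\Pi^x-\Pi)+\tbinom n2s^2(\Pi-2\Pi^x)+O\big(|s|^3(\Pi+\Pi^x)\big).
\end{align*}
Under $\LL_0$, the linear term gives $n\Cov(\Pi^\cdot,r)=O(\sqrt{V\Pi})$, because
$\Var\Pi^\cdot\le\Pi$. The higher terms give the first summand, by \eqref{e:rates}. A mutation
alters the jump by $ns(1-s)^{n-1}(\Pi^{x+\s h}-\Pi^x)$. Expanding this to second order in
$\vartheta\s h$ and using the centring gives the last summand. The same formulas bound $\Gamma\Pi$.
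\end{proof}

Let $\varphi(s)=1-e^{-s^2/2}$ and $\Phi_2(s_1,s_2)=\varphi(s_1-s_2)$. Then
\begin{equation}\label{e:phi2}
\Pi_{\Phi_2}\le\vartheta^2V\qquad\text{and}\qquad\Delta\Phi_2=2+O(\Phi_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:neutral}]
By Lemma \ref{l:upper}, it remains to bound $\int_0^t(gV-\rho v_0)\,ds$ from below by a remainder
when $K^2\rho\to0$. Choose $\vartheta$ with $K\ll\vartheta\ll\min(\s^{-1},\rho^{-1/2})$, and let
$G=\frac{Ka}{2\vartheta^2}\Pi_{\Phi_2}$. By Lemma \ref{l:poly} and \eqref{e:phi2},
\[
\LL G\ge-gV+\rho v_0-C\ve(V+\rho)-C\big(K/\vartheta+\rho\vartheta^2\big)V-C\rho\vartheta\s .
\]
The last three terms integrate to a remainder. Moreover $G+\rho^{-1}|\partial_tG|\le C/K$ and
$\Gamma G\le C(V+\rho)/K$. Hence $\int_0^t\LL G\,ds$ is uniformly $o_P(1)$, and the lower bound follows.
\end{proof}

\section{Convergence to the CEAD}\label{s:conv}

The following lemma turns statements about the integrated variance into convergence, and conversely.

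\begin{lemma}\label{l:crit}
Let $I_t=\int_0^t(gV+\rho\vm-\rho v)\,ds$.
\begin{enumerate}[(a)]
\item If $I$ is a remainder, then \eqref{e:conv} holds.
\item If \eqref{e:skor} holds, then $\sup_{t\le\zeta}\cE_t=o_P(1)$ and $\PP[\zeta=T/\rho]\to1$.
Moreover, $I$ and all remainders are $o_P(1)$ uniformly on $[0,\zeta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorems \ref{t:inv} and \ref{t:neutral}, $\int_0^\zeta V\,ds=O_P(1)$ and
$\sup_{t\le\zeta}Y_t=o_P(1)$. So \eqref{e:mean} and Lemma \ref{l:loc} give, for $t\le\zeta$,
\begin{equation}\label{e:close}
X_t-y_t=I_t+\cR_t\qquad\text{and}\qquad\cE_t\le C\sup_{s\le t}|X_s-y_s|+o_P(1).
\end{equation}
In case (a) we obtain $\cE_t\le o_P(1)+\int_0^t\cE J\,ds$, with $\int_0^\zeta J\,ds=O_P(1)$.
Gronwall's inequality, applied to each path, yields
$\sup_{t\le\zeta}\cE_t\le o_P(1)\exp(\int_0^\zeta J\,ds)=o_P(1)$. Since $\cE_\zeta\ge\delta$ on
$\{\zeta<T/\rho\}$, this event has vanishing probability, and \eqref{e:conv} follows.

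In case (b) the limit is continuous, so the total mass and the mean trait converge uniformly. Thus
$\sup_{t\le\zeta}|X_t-y_t|=o_P(1)$, and all claims follow from \eqref{e:close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $v=v_\gamma$. Then $I$ is a remainder, by Theorem \ref{t:inv} if $\gamma>0$ and by Theorem
\ref{t:neutral} if $\gamma=0$. Lemma \ref{l:crit}(a) gives \eqref{e:conv}. This implies uniform
convergence in the bounded Lipschitz distance, and hence \eqref{e:skor}.
\end{proof}

\section{The behaviour at the threshold}\label{s:thr}

\subsection{Proof of Theorem \ref{t:sharp}(a)}

There is an $\epsilon>0$ such that $\rho\le e^{-\epsilon K}$ along a subsequence. Let
$0<\eta\le\bar z(x_0)/2$. As long as $|N/K-\bar z(x_0)|\le\eta$, the total jump rate is at most
$C_1K$ and the total birth rate is at least $c_1K$, with constants independent of $\eta$. Generate
the jumps by thinning a Poisson process of rate $C_1K$. If $3\eta<C_1$ and $K$ is large, a unit time
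interval contains at least $\lceil3\eta K\rceil$ of its points with probability at least $\frac12$.
That many consecutive births take $N/K$ out of the window. So from every state in the window, the
probability to leave it within one unit of time is at least
$\frac12(c_1/C_1)^{\lceil3\eta K\rceil}$. For small $\eta$ and large $K$ this exceeds
$e^{-\epsilon K/2}$. Hence, for every $T'>0$, the window is left before time $T'/\rho$ with probability
tending to one along the subsequence. This contradicts the uniform convergence of the mass to the
continuous function $\bar z(x_t)$. \qed

\subsection{Proof of Theorem \ref{t:sharp}(b)}

By part (a) we may assume \eqref{e:lower}. Suppose that \eqref{e:skor} holds, so that Lemma
\ref{l:crit}(b) applies.

\smallskip
\emph{The case $\gamma=\infty$.} Here $\vm\to0$, $L\to\infty$ and
\begin{equation}\label{e:sigmaL}
\s^2/L=(2/\lambda+o(1))\,\rho .
\end{equation}
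Since $v_\infty(x_0)>0$, there is an $h\ge1$ with $\mu_h(x_0)>0$. Decreasing $T$, we may assume that
$\mu_h\ge c_0$ along the path. Let $e_k(q)=1-e^{-\ka akq}$, and note that
\begin{equation}\label{e:Aek}
\cA_ke_k=-k\,(1+e^{-\ka akq}).
\end{equation}
For a small constant $\eta\in(0,\frac12]$ consider the profile
\[
\phi_k=ke_k\quad(k\ne h),\qquad\phi_h=(h-\eta)e_h+\eta\Lambda .
\]
It is tame, because $e_k'\le\ka ak\,e^{-\beta q}$ and $|\partial_te_k|\le C\rho k\omega$. We estimate the
three terms in Lemma \ref{l:bal}, using $S=\sum_ip_i\,\omega(p_{i+h})$.

By concavity $1-\Lambda\le\Lambda'$, so
$\cA_h\Lambda\le h\Lambda'-h\Lambda\le-h+2h\Lambda'$. With \eqref{e:Aek}, $q\Lambda'=\omega/L$ and
\eqref{e:sigmaL}, the first term is at most $-gV+C\eta\rho S$. By Proposition \ref{p:mono}, the
increments of $k\mapsto(ke_k)^*$, $k\ge0$, are at least $c_0\omega$, whereas
$|\eta(\Lambda-e_h)^*|\le C\eta\omega$. So $\cT_\phi\ge0$ for small $\eta$, by \eqref{e:sign}.
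Finally, $e^{-\ka ahq}\le1-c_0\omega(q)$ and $\Lambda'\le C\ka/L$ give
\[
\cI_\phi\le v_\infty-c_0\eta-c_0S+C(\ve+1/L),
\]
with constants independent of $\eta$. Choose $\eta$ so small that $-c_0S$ absorbs $C\eta S$. Lemma
\ref{l:bal} then yields
\[
\int_0^\zeta(gV-\rho v_\infty)\,ds\le-c_0\eta\,\rho\zeta+o_P(1).
\]
By Lemma \ref{l:crit}(b), the left side is $o_P(1)$, and $\rho\zeta=T$ with probability tending to
one. This is a contradiction.

\smallskip
\emph{The case $\gamma=0$.} Here $K^2\rho\to\lambda$. Also $v_0/a\ge c_0$ along the path, since the
path cannot reach a zero of $v_0$. Write $[G]=\rho\int_0^\zeta G\,ds$. Lemmas \ref{l:upper} and
\ref{l:crit}(b) give $[K^2V]=O_P(1)$ and $[\theta^2Q]=o_P(1)$. Take $\vartheta=K$ in Lemma
\ref{l:poly}. Then $\Gamma(\Pi_\Phi/K)\le C\rho/K$ and
\[
\LL(\Pi_\Phi/K)=\rho\Big(\frac{v_0}a\Pi_{\Delta\Phi}+O\big(\ve+\ka+\Pi_\Phi+\sqrt{K^2V\,\Pi_\Phi}\big)\Big).
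\]
By Cauchy--Schwarz, for every $\Phi$ as in that lemma,
\begin{equation}\label{e:imp}
[\Pi_\Phi]=o_P(1)\quad\text{implies}\quad\big[(v_0/a)\,\Pi_{\Delta\Phi}\big]=o_P(1).
\end{equation}

We first show that the population is close to having at most two traits. Let
$\Psi(s_1,s_2,s_3)=\min(1,|s_1-s_2|,|s_1-s_3|,|s_2-s_3|)$. If $s$ and $s'$ have the same sign, then
$|(e^s-s)-(e^{s'}-s')|\ge c_0\min(1,|s-s'|)^2$. Among three values of $\ln w$, two have the same sign,
and $\ln w(x)-\ln w(x')=\frac a2K(x-x')$. Therefore
$\Pi_\Psi^4\le\Pi_{\Psi^4}\le C\Var(w-\ln w)=C\theta^2Q$, and so $[\Pi_\Psi]=o_P(1)$.

Let $\Phi_3=\varphi_{12}\varphi_{13}\varphi_{23}$, where $\varphi_{ij}=\varphi(s_i-s_j)$. Then
$\Phi_3\le C\Psi$, so \eqref{e:imp} applies to $\Phi_3$. Since $\varphi(0)=\varphi'(0)=0$ and
$\varphi''(0)=1$, the bounded Lipschitz functions $\Delta\Phi_3$ and
$\varphi_{12}^2+\varphi_{13}^2+\varphi_{23}^2$ agree whenever two arguments coincide. Hence
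$\Pi_{\Delta\Phi_3}=3\Pi_{\Phi_2^2}+O(\Pi_\Psi)$. It follows that $[\Pi_{\Phi_2^2}]=o_P(1)$, and thus
$[\Pi_{\Phi_2}]=o_P(1)$. Now \eqref{e:imp} for $\Phi_2$, together with \eqref{e:phi2}, gives
$[v_0/a]=o_P(1)$. This is impossible, because $[v_0/a]\ge c_0\rho\zeta$. \qed

\subsection{Proof of Theorem \ref{t:crit}}

Let $v$ be the vector field in \eqref{e:crit}. Along the path $v_\infty=a\mu_1$, and
\eqref{e:sigmaL} holds. We first show that only neighbouring types matter. Let $H'$ be the part of
$H$ with $k\ge2$, and let
\[
\cT'=\s\sum_{i<l}p_ip_l(l-i)\,\omega(p_{l+1}).
\]
Take the profile from the proof of Lemma \ref{l:lyap} and replace $\phi_1$ by $0$. It still satisfies
\eqref{e:sign}, and the terms with $j=l+1$ give $\cT_\phi\ge c_0\cT'$. Since $\mu_h\equiv0$ for
$h\ge2$, we now have $\cI_\phi=O(1/\ka)$. Hence
$\LL F_\phi\le-c_0(\s H'+\cT')+Cu\ka(\ka^{-1}+\s+H)$. By \eqref{e:super} and \eqref{e:apriori},
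\begin{equation}\label{e:nn}
\s\,\E\int_0^\zeta(\s H'+\cT')\,ds\to0 .
\end{equation}

Next let $\eta=\lambda v_\infty/(2g+\lambda v_\infty)\in[0,1)$. This is a Lipschitz function of $y$,
chosen so that
\begin{equation}\label{e:eta}
2\eta g/\lambda=(1-\eta)v_\infty=v .
\end{equation}
We apply Lemma \ref{l:bal} to the tame profile with $\phi_1=(1-\eta)e_1+\eta\Lambda$ and $\phi_k=0$
for $k\ge2$. For it, $|\cT_\phi|\le C(\s H'+\cT')$. We have $q\Lambda'=\omega/L$,
$q\Lambda''=-\beta\omega(1-\omega)/L$ and $0\le q(1-\Lambda)\le q\ln(1/q)/L\le\sqrt q/L$. With
\eqref{e:Aek}, this gives
\[
q\,\cA_1\phi_1(q)=-q+L^{-1}\big[\eta\,\omega+O\big(\sqrt q+\omega(1-\omega)+L/\ka\big)\big].
\]
Also $e^{-\ka aq}=1-\omega+O(\omega(1-\omega))$. Put
\[
S=\sum_ip_i\,\omega(p_{i+1}),\qquad
S'=\sum_ip_i\big[\sqrt{p_{i+1}}+\omega(p_{i+1})(1-\omega(p_{i+1}))\big].
\]
Since $V=\s^2\sum_ip_ip_{i+1}+O(\s^2H')$, the integrand in Lemma \ref{l:bal} equals
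\[
-gV+\rho\Big[\frac{2\eta g}\lambda S+(1-\eta)v_\infty(1-S)+O(S'+\ve)+o(1)\Big]+O(\s^2H'+\s\cT').
\]
By \eqref{e:eta}, the first two terms in the bracket add up to $v$, whatever the value of $S$. For
every $\epsilon>0$ there is a $C_\epsilon$ with $\omega(1-\omega)\le\epsilon+C_\epsilon q\chi'(q)$,
because $q\chi'\ge\beta qe^{-\beta q}$. Thus $S'\le\sqrt H+\epsilon+C_\epsilon\cD/\s$. By
\eqref{e:apriori} and $Ku\to0$, it follows that $\rho\int_0^\zeta S'\,ds=o_P(1)$. Together with
\eqref{e:nn} and $\vm\to0$, this shows that $\int_0^t(gV+\rho\vm-\rho v)\,ds$ is a remainder. Lemma
\ref{l:crit}(a) completes the proof. \qed

\section{Appendix}

We collect here the calculus facts used above. The first uses the notation of Section \ref{s:inv}.

\begin{proposition}\label{p:kimura}
Let $\gamma>0$. For $k\ge1$ put $\alpha=\ka ak$, $\pi(q)=(1-e^{-\alpha q})/(1-e^{-\alpha})$ and
$\phi_k(q)=k(\pi(q)-q)/(1-q)$. Then $\phi$ is a tame profile, $\cA_k\phi_k=-k^2$, and
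\begin{equation}\label{e:ends}
\phi_k'(0)=k\Big(\frac\alpha{1-e^{-\alpha}}-1\Big),\qquad\phi_k(1)=k\Big(1+\frac\alpha{1-e^{\alpha}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\pi''=-\alpha\pi'$, we get $\cA_k\phi_k=k^2(\pi'-1)-k^2\pi'=-k^2$. The values in
\eqref{e:ends} are $k(\pi'(0)-1)$ and $k(1-\pi'(1))$. Let $\xi$ be a random variable with density
$e^s/(e^\alpha-1)$ on $[0,\alpha]$. Direct integration shows that
\[
\phi_k(q)=k\,\E\big[1-e^{-\xi q}\big].
\]
As $0\le\xi\le\alpha$, the profile is regular. The variable $\alpha-\xi$ is a standard exponential
conditioned to be at most $\alpha$. Hence $\E[\alpha-\xi]\le1$ and $\E e^{(\alpha-\xi)/2}\le2$. So
\[
\phi_k'(q)\le k\alpha\,\E e^{-\xi q/2}\le2k\alpha\,e^{-\alpha q/2}\le Ck^2\chi'(q).
\]
Finally, $G(s)=1-e^{-sq}$ is increasing and concave with $G(0)=0$, so that
$0\le G(\alpha)-G(\xi)\le G(\alpha)(\alpha-\xi)/\alpha$. Therefore
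\[
0\le\alpha\,\partial_\alpha\phi_k=\frac{k\alpha}{1-e^{-\alpha}}\,\E[G(\alpha)-G(\xi)]\le CkG(\alpha)\le Ck^2\omega(q).
\]
Since $|\partial_t\alpha|\le C\rho\alpha$, the profile is tame.
\end{proof}

\begin{proposition}\label{p:log}
Let $N\ge2$, $0<w<N$ and $s_\pm=(w-1)/(N\pm1)$. Put $R_+=s_+-\ln(1+s_+)$ and
$R_-=-s_--\max(\ln(1-s_-),-2)$. Then $R_\pm\ge0$ and $R_++R_-\ge s_+^2$.
\end{proposition}

\begin{proof}
Clearly $R_+\ge0$. If the maximum equals $-2$, then $R_-=2-s_-\ge1\ge s_+^2$. Otherwise
$R_-\ge-s_+-\ln(1-s_+)\ge0$, because $s_+$ lies between $0$ and $s_-$. Then
$R_++R_-\ge-\ln(1-s_+^2)\ge s_+^2$.
\end{proof}

\begin{proposition}\label{p:mono}
Let $z\ge0$ and $G(k)=k\big(1-(1-kz)e^{-kz}\big)$. Then
$G(k+1)-G(k)\ge\frac14(1-e^{-z/2})$ for all $k\ge0$.
\end{proposition}

\begin{proof}
With $s=kz$ we have $G'(k)=1-(1-3s+s^2)e^{-s}$. This is at least $1-e^{-s}$ for $s\le3$, and at
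least $1-9e^{-3}>\frac12$ for $s\ge3$. So $G'(k)\ge\frac12(1-e^{-kz})\ge0$. Integrate over
$[k+\frac12,k+1]$.
\end{proof}

\end{document}
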